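\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{thm}[de]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[de]{Example}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\io}{\iota}
\newcommand{\ddt}{{\textstyle\frac{d}{dt}}}
\DeclareMathOperator{\im}{im}

\title{A short proof of the tangent sequence of a diffeological bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christensen and Wu that the internal tangent
spaces of a diffeological bundle form a right exact sequence. It rests on one
observation: two lifts of a plot have the same derivative modulo vectors tangent to the fiber.
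We then show that the sequence is short exact as soon as the base is filtered,
and that it need not be short exact in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Diffeology extends differential geometry to arbitrary quotients, subsets and function
spaces of manifolds. Hector~\cite{He} attached to each point $x$ of a diffeological space $X$
an internal tangent space $T_x(X)$, defined as a colimit over the plots through $x$.
Christensen and Wu developed this theory in~\cite{CW1}, where they compared Hector's
tangent bundle $T^HX$ with a variant $T^{dvs}X$ whose vector operations are always smooth.
The main theorem of their sequel~\cite{CW2} concerns bundles, and the purpose of this
note is to prove it more simply.

\begin{thmintro}[Theorem~\ref{th:exact}; {\cite[Theorem~1]{CW2}}]\label{th:1}
Let $\pi\colon (E,e)\to(B,b)$ be a diffeological bundle, and let $\io\colon F\to E$ be the
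inclusion of $F=\pi^{-1}(b)$. The sequence of vector spaces
\[
T_e(F)\xrightarrow{\ \io_*\ }T_e(E)\xrightarrow{\ \pi_*\ }T_b(B)\longrightarrow 0
\]
is exact, and $\pi_*$ is a subduction for Hector's diffeology and for the dvs diffeology.
\end{thmintro}

The difficulty is exactness in the middle. The proof in~\cite{CW2}, which is the only one
we know of in the literature, first finds a normal form for the relations that make
a tangent vector zero \cite[Lemma~3.1]{CW2}. It then lifts these relations to $E$ through a
family of coordinated trivializations. Our proof does not examine the relations at all.
Modulo $\im\io_*$, the derivative of a lift of a plot does not depend on the lift.
The universal property of $T_b(B)$ therefore provides a map from $T_b(B)$ to the cokernel
of $\io_*$, and this map inverts the one induced by $\pi_*$.

The other two main results of~\cite{CW2} involve filtered spaces
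(Definition~\ref{de:filtered}), and we prove these as well. In the first, we remove
the hypothesis of \cite[Theorem~2]{CW2} that $(E,e)$ is also filtered.

\begin{thmintro}[Theorem~\ref{th:injective}]\label{th:2}
The map $\io_*$ in Theorem~\ref{th:1} is injective whenever $(B,b)$ is filtered.
\end{thmintro}

Christensen and Wu leave open whether $\io_*$ is always injective, even for the inclusion of a
subgroup in a diffeological group \cite[end of Section~3]{CW2}.
Example~\ref{ex:counter} shows that it is not.

\begin{thmintro}[Theorem~\ref{th:fine}; {\cite[Theorem~3]{CW2}}]\label{th:3}
A filtered space $X$ has $T^HX=T^{dvs}X$, and all of its internal tangent spaces are fine.
\end{thmintro}

Several ingredients come from earlier work. Identifying a cokernel by constructing an inverse is
a standard method, familiar from the right exactness of tensor products.
The two-variable plot in Lemma~\ref{le:lifts} is the device used for the product formula in
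\cite[Proposition~3.7]{CW1}. Our arguments for the subductions and for Theorem~\ref{th:3} are
condensed forms of those in~\cite{CW2}, and the idea of factoring through a single plot of $B$
in Theorem~\ref{th:2} is also from there. In a related direction, Ahmadi~\cite{A} shows that
diffeological submersions induce surjections on internal tangent spaces, and that
diffeological \'etale maps induce isomorphisms.

Section~\ref{s:background} recalls the definitions. Section~\ref{s:exact} proves
Theorem~\ref{th:1}, using nothing beyond them. Section~\ref{s:filtered} contains the
remaining results.

\subsection*{Conventions}
Vector spaces are real. Subsets, products and quotients carry their usual diffeologies.
Equations between pointed plots are equations of germs at $0$, and we shrink domains
without comment.

\section{Background}\label{s:background}

General references are~\cite{I} for diffeology and~\cite{CW1} for tangent spaces.

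\subsection{Basics}
A \dfn{diffeological space} is a set $X$ with a class of functions from open subsets of
Euclidean spaces to $X$, called \dfn{plots}. The class must contain the constant functions, be
closed under precomposition with smooth maps, and contain every function that is locally a plot.
A function is \dfn{smooth} if it carries plots to plots. A smooth map is a \dfn{subduction} if
every plot of its target lifts locally to a plot of its source. A \dfn{pointed plot}
$p\colon(U,0)\to(X,x)$ is a plot with $0\in U$ and $p(0)=x$.
The \dfn{fine} diffeology on a vector space is the smallest one for which addition and scalar
multiplication are smooth.

\subsection{Diffeological bundles}\label{ss:bundles}
A smooth map $\pi\colon E\to B$ is a \dfn{diffeological bundle} if, for every plot
$q\colon V\to B$, the projection from $q^*E=\{(v,z)\in V\times E \mid q(v)=\pi(z)\}$ to $V$ is
locally trivial, with a fiber that does not depend on $q$.

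Fix $e\in E$, and put $b=\pi(e)$ and $F=\pi^{-1}(b)$. If $q\colon(V,0)\to(B,b)$ is a pointed
plot, then after shrinking $V$ there is a diffeomorphism $V\times F\to q^*E$ of the form
$(v,y)\mapsto(v,h(v,y))$. Reparametrizing $F$ by the inverse of $h(0,-)$, we obtain a smooth map
$h\colon V\times F\to E$ with the following properties:
\begin{enumerate}
\item[(a)] $\pi(h(v,y))=q(v)$ and $h(0,y)=y$.
\item[(b)] If $\alpha\colon U\to V$ is smooth and $s\colon U\to E$ is a plot with
$\pi\circ s=q\circ\alpha$, then $s=h\circ(\alpha,a)$ for a unique plot $a\colon U\to F$.
\end{enumerate}
We call $h$ a \dfn{trivialization over $q$}. By (a), if $\alpha(0)=0$ and $s(0)=e$ in (b),
then $a(0)=e$.

\subsection{The internal tangent space}\label{ss:tangent}
The \dfn{germ category} $\cG(X,x)$ has as objects the pointed plots $p\colon(U_p,0)\to(X,x)$.
A morphism $f\colon p\to q$ is a smooth germ $(U_p,0)\to(U_q,0)$ with $p=q\circ f$.
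The \dfn{internal tangent space} $T_x(X)$ is the colimit of the vector spaces $T_0(U_p)$ over
$\cG(X,x)$. That is, it is the quotient of $\bigoplus_p T_0(U_p)$ by the span of the relations
\[
(p,\xi)-(q,f_*\xi),\qquad f\colon p\to q,\quad \xi\in T_0(U_p).
\]
We write $p_*(\xi)$ for the class of $(p,\xi)$. A family of linear maps
$\lambda_p\colon T_0(U_p)\to C$ is \dfn{compatible} if $\lambda_p=\lambda_q\circ f_*$ for all
$f\colon p\to q$. Such a family defines a unique linear map $\lambda\colon T_x(X)\to C$ with
$\lambda\circ p_*=\lambda_p$. A smooth map $\phi$ acts on tangent spaces by
$\phi_*\circ p_*=(\phi\circ p)_*$. Constant maps act by zero, since constant plots factor
through $\R^0$.

Let $TX=\coprod_x T_x(X)$. A plot $q\colon V\to X$, with $V$ open in $\R^n$, gives a function
$Tq\colon V\times\R^n\to TX$ sending $(v,\xi)$ to $q(v+{-})_*(\xi)$. These functions generate
\dfn{Hector's diffeology} $T^HX$. Thus a plot of $T^HX$ is locally either constant or of the form
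$Tq\circ(\alpha,\beta)$ with $\alpha$ and $\beta$ smooth.

The \dfn{dvs diffeology} $T^{dvs}X$ is the smallest diffeology that contains Hector's and makes
fiberwise addition and scalar multiplication smooth. Its plots are the functions that are locally
finite sums
\begin{equation}\label{eq:dvs}
\textstyle\sum_i r_iP_i,
\end{equation}
where the $r_i$ are smooth real functions and the $P_i$ are plots of $T^HX$ having the same
projection to $X$ \cite[Remark~4.7]{CW1}. Indeed, these functions must be plots, and they already
form a diffeology closed under both operations.
The fibers, with their sub-diffeologies, are denoted $T^H_x(X)$ and $T^{dvs}_x(X)$.
A smooth map $\phi$ induces a fiberwise linear map $T\phi$ with $T\phi\circ Tq=T(\phi\circ q)$,
so $T\phi$ is smooth for both diffeologies.

\section{The exact sequence of tangent spaces}\label{s:exact}

In this section $\pi\colon(E,e)\to(B,b)$ is a diffeological bundle and $\io\colon F\to E$ is the
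inclusion of the fiber over $b$. A \dfn{lift} of a pointed plot $p$ of $(B,b)$ is a pointed plot
$s$ of $(E,e)$ with $\pi\circ s=p$.

\begin{lem}\label{le:lifts}
Every pointed plot $p\colon(U,0)\to(B,b)$ has a lift $s$, and modulo $\im\io_*$ the map
$s_*\colon T_0(U)\to T_e(E)$ does not depend on the choice of $s$.
\end{lem}

\begin{proof}
Let $h$ be a trivialization over $p$. Then $\sigma=h(-,e)$ is a lift. By (b), any lift $s$ has
the form $s(u)=h(u,a(u))$ for a pointed plot $a$ of $(F,e)$. The pointed plot
\[
S\colon U\times U\to E,\qquad S(u,v)=h(u,a(v)),
\]
restricts to $s$ on the diagonal, to $\sigma$ on $U\times 0$, and to $\io\circ a$ on $0\times U$.
Applying $S_*$ to $(\xi,\xi)=(\xi,0)+(0,\xi)$ gives $s_*(\xi)=\sigma_*(\xi)+\io_*a_*(\xi)$.
\end{proof}

\begin{thm}\label{th:exact}
The sequence $T_e(F)\xrightarrow{\io_*}T_e(E)\xrightarrow{\pi_*}T_b(B)\to0$ is exact.
The maps $\pi_*\colon T^H_e(E)\to T^H_b(B)$ and $\pi_*\colon T^{dvs}_e(E)\to T^{dvs}_b(B)$ are
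subductions.
\end{thm}

\begin{proof}
The map $\pi_*$ is onto because pointed plots lift, and $\pi_*\circ\io_*=0$ because
$\pi\circ\io$ is constant. Let $\kappa\colon T_e(E)\to C$ be the cokernel of $\io_*$.
For a pointed plot $p$ of $(B,b)$, put $\lambda_p=\kappa\circ s_*$, where $s$ is any lift of $p$.
This is well defined by Lemma~\ref{le:lifts}. If $f\colon p\to q$ is a morphism and $t$ lifts $q$,
then $t\circ f$ lifts $p$, so $\lambda_p=\lambda_q\circ f_*$. Hence the $\lambda_p$ define a linear
map $\lambda\colon T_b(B)\to C$. Every pointed plot $s$ of $(E,e)$ is a lift of $\pi\circ s$,
so $\lambda\circ\pi_*=\kappa$. Therefore $\ker\pi_*\subseteq\ker\kappa=\im\io_*$, which proves
exactness.

Next we lift a plot $P\colon U\to T^H_b(B)$ near a given point $u_0$. Constant plots lift because
$\pi_*$ is onto, so suppose that $P=Tq\circ(\alpha,\beta)$ for a plot $q\colon V\to B$.
Then $q\circ\alpha$ is constant at $b$. Translate $V$ so that $\alpha(u_0)=0$, and let $h$ be a
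trivialization over $q$. Applying (b) to the constant plot at $e$ gives a plot $a\colon U\to F$
with $h(\alpha(u),a(u))=e$ for all $u$. Define a plot $S\colon V\times U\to E$ by
$S(v,u)=h(v,a(u))$, and put
\[
\widetilde P(u)=TS\bigl((\alpha(u),u),\,(\beta(u),0)\bigr).
\]
This is a plot of $T^H_e(E)$, since $S(\alpha(u),u)=e$. It lifts $P$, since $\pi(S(v,u))=q(v)$.

Finally, by~\eqref{eq:dvs}, a plot of $T^{dvs}_b(B)$ is locally $\sum_i r_iP_i$ with each $P_i$ a
plot of $T^H_b(B)$. It lifts locally to the plot $\sum_i r_i\widetilde P_i$ of $T^{dvs}_e(E)$.
\end{proof}

\section{Filtered spaces}\label{s:filtered}

This section proves Theorems~\ref{th:2} and~\ref{th:3}, and shows that the hypothesis of
Theorem~\ref{th:2} cannot be omitted.

\begin{de}[\cite{CW2}]\label{de:filtered}
We call $(X,x)$ \dfn{filtered} if, in $\cG(X,x)$, any two objects map to a common object, and any
two parallel morphisms become equal after composition with some further morphism.
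We call $X$ \dfn{filtered} if this holds at every point.
\end{de}

\begin{lem}\label{le:cocone}
Let $(X,x)$ be filtered. Choose finitely many objects of $\cG(X,x)$ and finitely many morphisms
between them. Then there are an object $q$ and a morphism $c_p\colon p\to q$ for each chosen $p$,
such that $c_{p'}\circ f=c_p$ for each chosen $f\colon p\to p'$, and $c_p=0$ whenever $p$ is constant.
\end{lem}

\begin{proof}
Add to the list the pointed plot $\R^0\to X$ and the morphism to it from each constant $p$.
Map all the objects to a common one, and then impose the equations $c_{p'}\circ f=c_p$ one at a
time by composing with further morphisms. If $p$ is constant, then $c_p$ factors through $\R^0$.
\end{proof}

\begin{thm}\label{th:injective}
Let $\pi\colon(E,e)\to(B,b)$ be a diffeological bundle with $(B,b)$ filtered, and let
$F=\pi^{-1}(b)$. Then $\io_*\colon T_e(F)\to T_e(E)$ is injective.
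\end{thm}

\begin{proof}
Suppose that $w=\sum_i(a_i)_*(\xi_i)\in T_e(F)$ and $\io_*(w)=0$. Then there are finitely many
morphisms $f_j\colon s_j\to t_j$ in $\cG(E,e)$ and vectors $\eta_j$ with
\begin{equation}\label{eq:relation}
\sum_i(\io\circ a_i,\xi_i)=\sum_j\bigl[(s_j,\eta_j)-(t_j,(f_j)_*\eta_j)\bigr].
\end{equation}
Apply Lemma~\ref{le:cocone} to the plots $\pi\circ s$, where $s$ runs over the plots occurring
in~\eqref{eq:relation}, and to the morphisms $f_j\colon\pi\circ s_j\to\pi\circ t_j$.
Let $h$ be a trivialization over the resulting plot $q$. By (b), each such $s$ equals
$h\circ(c_{\pi\circ s},\bar s)$ for a unique germ $\bar s$ of a pointed plot of $(F,e)$.
Uniqueness gives $\bar s_j=\bar t_j\circ f_j$. Also $\overline{\io\circ a_i}=a_i$, because
$\pi\circ\io\circ a_i$ is constant and $h(0,y)=y$. So the linear map
$(s,\eta)\mapsto\bar s_*(\eta)$ sends the left side of~\eqref{eq:relation} to $w$ and the right
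side to $0$.
\end{proof}

For any subgroup $K$ of a diffeological group $G$, the projection $G\to G/K$ is a diffeological
bundle with fiber $K$ \cite[8.15]{I}. The inclusion of three concurrent lines in the plane is not
injective on tangent spaces \cite[Example~3.20]{CW1}. We turn it into an inclusion of groups with
the same defect.

\begin{ex}\label{ex:counter}
Let $G$ be the free abelian group on symbols $[z]$, for $z\in\R^2$. It is a diffeological group
if we take as plots the functions that are locally finite sums $\sum_i n_i[p_i(u)]$ with
$n_i\in\Z$ and $p_i$ smooth. Let $L$ be the union of the lines spanned by $z_1=(1,0)$, $z_2=(0,1)$
and $z_3=(1,1)$, and let $K\subseteq G$ be generated by the $[z]$ with $z\in L$.
We show that $\io_*\colon T_0(K)\to T_0(G)$ is not injective.

Consider the plot $Q(z)=[z]-[0]$ of $G$ and the plots $\gamma_j(t)=Q(tz_j)$ of $K$. Put
\[
w=(\gamma_3)_*(\ddt)-(\gamma_1)_*(\ddt)-(\gamma_2)_*(\ddt)\in T_0(K).
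\]
Then $\io_*(w)=Q_*(z_3-z_1-z_2)=0$.

To see that $w\neq0$, let $g(x,y)=x^2y/(x^2+y^2)$, with $g(0,0)=0$. This function is Lipschitz,
smooth away from $0$, and linear on each line through $0$. Define a homomorphism
$\hat g\colon G\to\R$ by $\hat g([z])=g(z)$. We claim that $\hat g\circ P$ is differentiable at $0$
for every pointed plot $P$ of $(K,0)$. Granting this, the chain rule shows that the differentials
$d(\hat g\circ P)_0$ are compatible. They define a linear functional on $T_0(K)$ whose value
on $w$ is $g(z_3)-g(z_1)-g(z_2)=\frac12$.

To prove the claim, write $P=\sum_i n_i[p_i]$ near $0\in\R^m$. The terms with $p_i(0)\neq0$
contribute a smooth function to $\hat g\circ P$. For a linear map $A\colon\R^m\to\R^2$, let $I_A$
be the set of $i$ with $p_i(0)=0$ and $Dp_i(0)=A$, and let $n_A=\sum_{i\in I_A}n_i$.
Since $g$ is Lipschitz, the remaining terms contribute $\sum_A n_A\,g(Au)+o(|u|)$.
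If the image of $A$ lies in one of the three lines, then $g\circ A$ is linear.
So it suffices to show that $n_A=0$ for every other $A$. As $\R^m$ is not a finite union of proper
subspaces, there is a $u$ with $Au\notin L$ and with $Au\neq A'u$ whenever $A'\neq A$ and
$I_{A'}\neq\emptyset$. For small $t\neq0$, the points $p_i(tu)$ with $i\in I_A$ then lie outside
$L$ and differ from all $p_j(tu)$ with $j\notin I_A$. Their total coefficient in $P(tu)$ is $n_A$,
and this vanishes because $P(tu)\in K$.
\end{ex}

We finish with the tangent bundle of a filtered space.

\begin{thm}\label{th:fine}
If $X$ is filtered, then $T^HX=T^{dvs}X$. In particular, fiberwise addition and scalar
multiplication on $T^HX$ are smooth. Each $T_x(X)$ carries the fine diffeology.
\end{thm}

\begin{proof}
Consider a plot $P=\sum_i r_iP_i$ of $T^{dvs}X$ as in~\eqref{eq:dvs}, near a point that we may take
to be $0$. Let $p$ be its projection to $X$, and let $x=p(0)$. A constant $P_i$ is a finite sum of
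vectors of the form $q_*(\xi)$. So, after splitting up such terms and translating domains, we may
assume that $P_i=Tq_i\circ(\alpha_i,\beta_i)$ for morphisms $\alpha_i\colon p\to q_i$ in
$\cG(X,x)$. Applying Lemma~\ref{le:cocone} to these morphisms and using the chain rule, we find
that near $0$
\[
P=Tq\circ(c_p,\beta),\qquad\text{where}\quad
\beta(u)=\sum_i r_i(u)\,Dc_{q_i}(\alpha_i(u))\,\beta_i(u).
\]
Thus $P$ is a plot of $T^HX$.

If $P$ takes values in $T_x(X)$, then $p$ is constant, so $c_p=0$ and $P=q_*\circ\beta$ near $0$.
Linear maps from $\R^n$ are plots of the fine diffeology, so $P$ is one as well.
Conversely, $T^{dvs}_x(X)$ contains the fine diffeology, because its vector operations are smooth.
\end{proof}

\end{document}
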